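\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\dgcat}{\mathsf{dgcat}}
\newcommand{\Cat}{\text{-}\mathrm{Cat}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[DG categories and spectral categories in one step]{A one step Quillen equivalence between differential graded and Eilenberg-Mac Lane spectral categories}
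\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any commutative ring, we replace the known zig-zags between differential graded (dg) categories and Eilenberg-Mac Lane spectral categories by a single explicit Quillen equivalence. For the positive model structure, it is induced by a lax symmetric monoidal functor on complexes. We show that the comparison of complexes with module spectra can be neither reversed nor made strong symmetric monoidal.

We then prove that $\Q$ is the only non-zero ring over which topologically equivalent dg categories are always quasi-equivalent. Our examples over $\F$ answer a question of Dugger and Shipley and prove a conjecture of Bay{\i}nd{\i}r and Land.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Topological Hochschild homology ($THH$) and topological cyclic homology ($TC$) take as input a category enriched in spectra \cite{BM}, whereas the categories of algebraic geometry and representation theory are enriched in complexes. A multiplicative passage from complexes to spectra is therefore needed.

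Let $R$ be a commutative ring and $HR$ its Eilenberg-Mac Lane symmetric ring spectrum. Shipley \cite{Shipley} connected dg $R$-algebras with $HR$-algebras by a zig-zag of three Quillen equivalences, and also by one of four. Tabuada's main theorem \cite[1.1]{Tabuada} extends the second zig-zag to the categories $\dgcat$ of dg $R$-categories and $HR\Cat$ of categories enriched in $HR$-modules. Muro \cite{Muro} later derived this from a general change of base theorem, and Haugseng \cite{Haugseng} compared both sides with enriched $\infty$-categories. Commutative versions are due to Richter-Shipley \cite{RS}, Pavlov-Scholbach \cite{PS} and Williamson \cite{Williamson}. To our knowledge, all the multiplicative comparisons of these model categories go through intermediate ones. The difficulty is that the Dold-Kan functor from complexes to simplicial modules is not lax \emph{symmetric} monoidal.

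This article has two aims: (1) to do the comparison in one step; (2) to determine the rings over which nothing is lost by forgetting the action of $HR$.

Let $A$ be the simplicial dg algebra of normalized cochains on the standard simplices, let $T=R[1]\otimes A$, and write $Z_0$ for the cycles of degree zero.

\begin{theorem}[see theorems \ref{modules} and \ref{main}]\label{M1}
Let $R$ be any commutative ring. The formulas
$$\Phi(C)_n=Z_0(A\otimes C\otimes T^{\otimes n}),\qquad \Phi^+(C)_n=Z_0(C\otimes T^{\otimes n})$$
define the right adjoints of weak monoidal Quillen equivalences between unbounded complexes and $HR$-modules, for the stable and the positive stable model structure respectively. The functor $\Phi^+$ is lax symmetric monoidal.

Applied to the complexes of morphisms, each of these functors gives a single right Quillen equivalence $\dgcat\to HR\Cat$, which preserves all weak equivalences.
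\end{theorem}

The point is to use a separate copy of the cochains for each suspension coordinate, so that the symmetric groups act by permuting tensor factors. Richter and Sagave \cite{RSag} used diagrams with symmetric group actions in a related way to make the cochains of a space strictly commutative. Our computation of homotopy groups follows an argument of Cartan \cite{Cartan}.

One might hope for more, namely a strong symmetric monoidal equivalence. Our second theorem excludes this. It also shows that the direction of the adjunction, and the use of the positive structure for $\Phi^+$, are forced.

\begin{theorem}[see chapter \ref{optimal}]\label{M2}
Let $R\neq 0$.
\begin{itemize}
\item[a)] Every left adjoint functor from complexes to $HR$-modules is zero.
\item[b)] For the stable model structure, no weak monoidal Quillen equivalence between $HR$-modules and complexes is symmetric.
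\item[c)] For the positive stable model structure, no strong monoidal Quillen equivalence between $HR$-modules and complexes is symmetric.
\end{itemize}
\end{theorem}

We do not decide whether a strong monoidal equivalence which is not symmetric exists.

Two dg categories are \emph{topologically equivalent} if the associated spectral categories are weakly equivalent once the action of $HR$ is forgotten. Over $\Q$ this implies quasi-equivalence; see \cite[1.7]{DS} for algebras and \cite[\S 12]{Tabuada} for categories. Dugger and Shipley found counterexamples over $\Z$ and asked whether there are any over a field \cite[\S 1]{DS}. Bay{\i}nd{\i}r found counterexamples to the $E_\infty$ analogue over $\F$ \cite{B1}, and ruled them out for several classes of associative dg $\F$-algebras \cite{B2}. Bay{\i}nd{\i}r and Land conjectured that dg rings can be equivalent even as algebras over the complex cobordism spectrum $MU$ without being quasi-isomorphic \cite[\S 1]{BL}. One construction settles both problems.

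\begin{theorem}[see theorem \ref{exotic} and proposition \ref{smooth}]\label{M3}
Let $k$ be a perfect field of positive characteristic. There are two dg $k$-algebras with finite dimensional total homology which are equivalent as $MU$-algebras, hence topologically equivalent, but which are not Morita equivalent, even over $\Z$. There are also two smooth and proper dg $k$-categories which are topologically equivalent but not quasi-equivalent over $\Z$.
\end{theorem}

\begin{corollary}[see section \ref{classif}]\label{M4}
Let $R\neq 0$.
\begin{itemize}
\item[a)] Topologically equivalent dg $R$-categories are always quasi-equivalent over $\Z$ if and only if $R$ is a $\Q$-algebra.
\item[b)] They are always quasi-equivalent over $R$ if and only if $R=\Q$.
\end{itemize}
\end{corollary}

\section{Preliminaries}\label{prelim}
We write $Ch$ for the category of unbounded, homologically graded complexes of $R$-modules. Its weak equivalences are the quasi-isomorphisms and its fibrations are the surjections. The symbols $Z_q$, $B_q$ and $H_q$ stand for cycles, boundaries and homology, and $\otimes$ means $\otimes_R$.

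\begin{notation}
Let $E=\widetilde R[S^1]$ be the reduced free simplicial $R$-module on the circle, so that $HR_n=\widetilde R[S^n]=E^{\otimes n}$. An \emph{$HR$-module} is a sequence of pointed simplicial $\Sigma_n$-sets $X_n$ with associative, unital, $\Sigma_n\times\Sigma_m$-equivariant maps $X_n\wedge HR_m\to X_{n+m}$. A morphism $X\wedge_{HR}Y\to W$ is an $HR$-bilinear family of equivariant maps $X_n\wedge Y_m\to W_{n+m}$.
\end{notation}

The category $HR\Mod$ has a \emph{stable} and a \emph{positive stable} model structure, with the same weak equivalences \cite{HSS, MMSS, Conv}. Both are combinatorial, stable and symmetric monoidal, satisfy the monoid axiom, and have generating cofibrations with cofibrant domains. The homotopy category is compactly generated by $HR$. Call the level $n$ \emph{relevant} if $n\geq 0$ in the first structure, and if $n\geq1$ in the second. Then:
\begin{itemize}
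\item[-] the trivial fibrations are the maps which are trivial Kan fibrations in all relevant levels;
\item[-] $X$ is fibrant if and only if, for all relevant $n$, $X_n$ is a Kan complex and $X_n\to\Omega X_{n+1}$ is a weak equivalence;
\item[-] a map between fibrant objects is a fibration, resp. a weak equivalence, if and only if it is one in all relevant levels.
\end{itemize}

\begin{definition}[{\cite[3.6]{SS}}]\label{wm}
Let $N:\cc\to\cd$ be a lax monoidal right Quillen functor between symmetric monoidal model categories, with left adjoint $L$. The pair $(L,N)$ is \emph{weak monoidal} if the induced comonoidal structure on $L$ satisfies:
\begin{itemize}
\item[(i)] $L(X\wedge Y)\to L(X)\otimes L(Y)$ is a weak equivalence for cofibrant $X$ and $Y$;
\item[(ii)] $L({\bf 1}^c)\to L({\bf 1}_{\cd})\to{\bf 1}_{\cc}$ is a weak equivalence, where ${\bf 1}^c\to{\bf 1}_{\cd}$ is a cofibrant resolution.
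\end{itemize}
It is \emph{strong monoidal} if moreover all the comonoidal maps are isomorphisms, and \emph{symmetric} if $N$ is lax symmetric monoidal.
\end{definition}

Suppose now that $\cc$ and $\cd$ are combinatorial and satisfy the monoid axiom. For a small $\cc$-category $\ca$, let $[\ca]$ be the category with the same objects and with morphism sets $\mathsf{Ho}(\cc)({\bf 1},\ca(x,y))$. A $\cc$-functor $F$ is a \emph{weak equivalence} if all the maps $F(x,y)$ are weak equivalences and $[F]$ is an equivalence. For $\cc=Ch$ these are the quasi-equivalences.

\begin{theorem}[{\cite[1.1 and \S 4]{Muro}}]\label{DK}
The category $\cc\Cat$ has a combinatorial model structure with these weak equivalences. Its trivial fibrations are the functors which are surjective on objects and are trivial fibrations on morphism objects. Its cofibrations are generated by $\emptyset\to{\bf 1}$ and the functors $U(i)$, where $i$ is a generating cofibration of $\cc$ and $U(X)$ is the $\cc$-category with two objects freely generated by $U(X)(1,2)=X$.
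\end{theorem}

For $Ch$, and for the stable structure on $HR\Mod$, these are the model structures used in \cite{Tabuada}.

The category $\cc^I\Cat$ of $\cc$-categories with a fixed set of objects $I$ is also a model category, with weak equivalences and fibrations defined on morphism objects \cite[\S 3]{Muro}. A lax monoidal right adjoint $N:\cc\to\cd$ induces functors $\cc^I\Cat\to\cd^I\Cat$ and $\cc\Cat\to\cd\Cat$. They have left adjoints $L_I$ and $L_{cat}$, and $L_{cat}(\ca)=L_I(\ca)$, with the same unit, when $\ca$ has set of objects $I$ \cite[appendix A]{Tabuada}.

We shall use four known criteria.

\begin{proposition}\label{crit}\leavevmode
\begin{itemize}
\item[a)] \cite[appendix A]{Dugger} A right adjoint which preserves trivial fibrations and fibrations between fibrant objects is a right Quillen functor.
\item[b)] \cite[1.3.16]{Hovey} A Quillen pair is a Quillen equivalence if the right adjoint reflects weak equivalences between fibrant objects and the derived unit is invertible.
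\item[c)] \cite[2.7]{Barwick} If a combinatorial model category has generating cofibrations with cofibrant domains, then it has generating trivial cofibrations with cofibrant domains.
\item[d)] \cite[6.4, 6.5]{SS} If the units of $\cc$ and $\cd$ are cofibrant and $(L,N)$ is a weak monoidal Quillen equivalence, not necessarily symmetric, then $(L_I,N)$ is a Quillen equivalence for every set $I$.
\end{itemize}
\end{proposition}

\section{From complexes to Eilenberg-Mac Lane modules}
\subsection{Construction}
If $M$ is a simplicial object of $Ch$, we write $M(k)$ for the complex in simplicial degree $k$ and $M_q$ for the simplicial module in chain degree $q$. Tensor products, cycles, boundaries and homology are formed in each simplicial degree. Complexes are regarded as constant simplicial objects.

Let $A(k)$ be the dg algebra of normalized cochains of $\Delta[k]$ with coefficients in $R$, under the cup product. It is finitely generated and free, and lies in the homological degrees $-k,\dots,0$. Its unit $R\to A(k)$ is a chain homotopy equivalence, and $A(0)=R$. Put $T=R[1]\otimes A$ and let $e$ be the generator of $R[1]$.

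Recall that the Dold-Kan functor $\Gamma$ has as $k$-simplices the chain maps out of the normalized chains of $\Delta[k]$. Therefore, for $q\geq0$, we have $A_{-q}\cong\Gamma(R\stackrel{=}{\to}R)$, with the two copies of $R$ in degrees $q+1$ and $q$. In particular $A_{-q}$ is $R$-linearly simplicially contractible. Likewise $Z_0(T)\cong\Gamma(R[1])\cong E$. To fix this identification, let $t\in A(1)_0$ take the values $0$ and $1$ on the vertices $0$ and $1$, and let the non-degenerate edge of $S^1$ correspond to
$$\iota=d(e\otimes t)\in Z_0(T(1)).$$

\begin{definition}
For a complex $C$, put
$$\Phi(C)_n=Z_0(A\otimes C\otimes T^{\otimes n}),\qquad \Phi^+(C)_n=Z_0(C\otimes T^{\otimes n}).$$
These simplicial sets are pointed by $0$, and $\Sigma_n$ acts on $T^{\otimes n}$ through the symmetry of $Ch$. An element $w\in HR_m=E^{\otimes m}$ determines a cycle of degree zero in $T^{\otimes m}$, and acts by $z\mapsto z\otimes w$.
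\end{definition}

Since $E$ lies in chain degree zero, $E^{\otimes m}\to T^{\otimes m}$ is $\Sigma_m$-equivariant. So $\Phi(C)$ and $\Phi^+(C)$ are $HR$-modules.

\begin{proposition}\label{formal}
The functor $\Phi$ is lax monoidal and $\Phi^+$ is lax symmetric monoidal. The unit of $A$ induces a monoidal transformation $\Phi^+\to\Phi$. The two functors have left adjoints $L$ and $L^+$, and $L(HR)=R$.
\end{proposition}
\begin{proof}
Consider the maps of simplicial objects of $Ch$
\begin{align*}
(A\otimes C\otimes T^{\otimes n})\otimes(A\otimes C'\otimes T^{\otimes m})&\longrightarrow A\otimes (C\otimes C')\otimes T^{\otimes (n+m)}\\
(a\otimes c\otimes u)\otimes(a'\otimes c'\otimes u')&\longmapsto\pm\, aa'\otimes c\otimes c'\otimes u\otimes u',
\end{align*}
with the Koszul sign. They are associative and $\Sigma_n\times\Sigma_m$-equivariant, and they induce pairings $\Phi(C)_n\wedge\Phi(C')_m\to\Phi(C\otimes C')_{n+m}$.

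Acting by $w\in HR_l$ on the second variable or on the result gives the same element, which ends in $u\otimes u'\otimes w$. Acting on the first variable gives the element ending in $u\otimes w\otimes u'$. It differs from the previous one by the block permutation, and no sign occurs because $w$ has degree zero. This is $HR$-bilinearity. The unit $HR\to\Phi(R)$ is $w\mapsto 1\otimes w$.

Omitting the factor $A$ gives the structure on $\Phi^+$. These pairings only permute tensor factors, so they are symmetric.

Finally, $A(k)$ and $T(k)$ are bounded complexes of finitely generated free modules. Hence both functors preserve limits and filtered colimits, and have left adjoints because the categories are locally presentable. The maps $HR\to\Phi(C)$ are the vertices of $\Phi(C)_0$, that is, the elements of $Z_0(C)$. Thus $L(HR)=R$.
\end{proof}

\subsection{Homotopy groups}
\begin{definition}
A simplicial object $M$ of $Ch$ is \emph{admissible} if, for every $q$, the simplicial module $M_q$ has zero homotopy groups and the simplicial module $H_q(M)$ is constant.
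\end{definition}

\begin{lemma}\label{adm}
The objects $A\otimes C\otimes T^{\otimes n}$, $n\geq0$, and $C\otimes T^{\otimes n}$, $n\geq1$, are admissible. In simplicial degree zero they are isomorphic to $C[n]$.
\end{lemma}
\begin{proof}
They are isomorphic to $C[n]\otimes A^{\otimes r}$ with $r\geq1$. In each chain degree, this is a direct sum of tensor products having a linearly contractible factor $A_{-q}$. Moreover, the map from the constant object $C[n]$ is a chain homotopy equivalence in each simplicial degree.
\end{proof}

\begin{lemma}\label{cartan}
Let $M$ be admissible. Then $B_q(M)$ is the component of zero in $Z_q(M)$, and there are natural isomorphisms
$$\pi_0Z_q(M)\cong H_q(M(0)),\qquad \partial:\pi_jZ_q(M)\stackrel{\sim}{\longrightarrow}\pi_{j-1}Z_{q+1}(M),\quad j\geq1.$$
\end{lemma}
\begin{proof}
The exact sequence
\begin{equation}\label{ses}
0\longrightarrow Z_{q+1}(M)\longrightarrow M_{q+1}\stackrel{d}{\longrightarrow}B_q(M)\longrightarrow0
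\end{equation}
shows that $B_q(M)$ is connected and that $\pi_jB_q(M)\cong\pi_{j-1}Z_{q+1}(M)$ for $j\geq1$. The quotient $Z_q(M)/B_q(M)$ is constant with value $H_q(M(0))$, and the lemma follows.
\end{proof}

We obtain natural isomorphisms, compatible with $\Phi^+\to\Phi$,
\begin{equation}\label{pi}
\pi_j\Phi(C)_n\cong H_{j-n}(C)\quad(n\geq0),\qquad \pi_j\Phi^+(C)_n\cong H_{j-n}(C)\quad(n\geq1)
\end{equation}
for all $j\geq0$. In particular $\Phi^+(C)\to\Phi(C)$ is a weak equivalence in positive levels, and so a stable equivalence.

\begin{lemma}\label{omega}
Let $M$ be one of the objects of lemma~\ref{adm}. Then the adjoint structure map $Z_0(M)\to\Omega Z_0(M\otimes T)$ is a weak equivalence.
\end{lemma}
\begin{proof}
For every simplicial module $X$, the map $X\to\Omega(X\otimes E)$ is a weak equivalence. It is thus enough to show that
$$\mu:Z_q(M)\otimes E\longrightarrow Z_q(M\otimes T)$$
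is bijective on $\pi_j$ for all $j\geq1$ and all $q$. We use induction on $j$.

Let $j=1$. Under $H_q(M(0))\cong\pi_1(Z_q(M)\otimes E)$, the class of a cycle $z$ corresponds to the loop $s_0z\otimes\iota$. In $M\otimes T$ this loop equals $\pm d(s_0z\otimes e\otimes t)$, and the two faces of $s_0z\otimes e\otimes t$ are $0$ and $z\otimes e$. Hence $\partial\mu_*$ is, up to sign, the isomorphism $H_q(M(0))\to H_{q+1}(M(0)\otimes R[1])$.

Let $j\geq2$. The tensor product of (\ref{ses}) with $E$ is exact, and maps to the sequence (\ref{ses}) for $M\otimes T$. Both middle terms have zero homotopy groups. By lemma~\ref{cartan}, replacing $Z_q$ by $B_q$ does not change $\pi_j$ of the source or of the target of $\mu$. So the case $(j,q)$ follows from the case $(j-1,q+1)$.
\end{proof}

\subsection{Main theorem}
\begin{theorem}\label{modules}
The pairs $(L,\Phi)$ and $(L^+,\Phi^+)$ are weak monoidal Quillen equivalences, for the stable and the positive stable model structure respectively. Both right adjoints preserve and reflect all weak equivalences.
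\end{theorem}
\begin{proof}
Simplicial modules are Kan complexes. So, by lemma~\ref{omega}, each of the two functors takes fibrant values in its model structure. The last assertion now follows from (\ref{pi}).

\emph{Quillen adjunctions.} A surjection $C\to C'$ induces a surjection $M\to M'$ of the objects of lemma~\ref{adm}, and hence a surjection $B_0(M)\to B_0(M')$. By lemma~\ref{cartan}, the image of $Z_0(M)\to Z_0(M')$ contains the component of zero. A homomorphism of simplicial abelian groups with this property is a Kan fibration. By (\ref{pi}), it is trivial if $C\to C'$ is a quasi-isomorphism. Thus proposition~\ref{crit}~a) applies to both functors.

\emph{Quillen equivalences.} By (\ref{pi}), the stable homotopy groups of $\Phi(C)$ are naturally the homology groups of $C$. Hence the derived functor of $\Phi$ preserves sums, and the objects on which the derived unit is invertible form a localizing subcategory. The unit $HR\to\Phi L(HR)=\Phi(R)$ is a stable equivalence: both sides have homotopy $R$ concentrated in degree zero, and $1$ is sent to $1$. As $HR$ is a generator, proposition~\ref{crit}~b) shows that $(L,\Phi)$ is a Quillen equivalence. So is $(L^+,\Phi^+)$, because $\Phi^+$ and $\Phi$ have isomorphic derived functors.

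\emph{Conditions (i) and (ii) of definition~\ref{wm}.} Let $(L',\Phi')$ be either pair, and $\rho:{\bf 1}^c\to HR$ a cofibrant resolution in the corresponding structure. The composite ${\bf 1}^c\to HR\to\Phi'(R)$ is a stable equivalence. Its adjoint $L'({\bf 1}^c)\to R$ is therefore a quasi-isomorphism, which is (ii).

Now fix a cofibrant module $Y$. By unitality, the composite
$$L'({\bf 1}^c\wedge_{HR}Y)\longrightarrow L'({\bf 1}^c)\otimes L'(Y)\longrightarrow L'(Y)$$
is the quasi-isomorphism $L'(\rho\wedge Y)$. The second map is a quasi-isomorphism by (ii), so (i) holds for $X={\bf 1}^c$. The map in (i) is a natural transformation between left Quillen functors of $X$. The objects $X$ for which it is a weak equivalence thus form a localizing subcategory, which contains a generator. This proves (i).
\end{proof}

\section{A criterion for enriched categories}
Muro's change of base theorem \cite[1.4]{Muro} is stated for symmetric pairs, and so does not cover $\Phi$. The following criterion handles both of our functors.

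Let $\cc$ and $\cd$ be as in theorem~\ref{DK}, and assume that $\cd$ has generating cofibrations with cofibrant domains. Let $N:\cc\to\cd$ be a lax monoidal right Quillen functor.

\begin{proposition}\label{key}
The pair $(L_{cat},N)$ is a Quillen equivalence, provided that:
\begin{itemize}
\item[C1)] $N:\cc\Cat\to\cd\Cat$ preserves and reflects weak equivalences;
\item[C2)] $(L_I,N)$ is a Quillen equivalence for every set $I$.
\end{itemize}
\end{proposition}
\begin{proof}
By theorem~\ref{DK}, $N$ preserves trivial fibrations. So $L_{cat}$ preserves cofibrations.

Let $\ca$ be a cofibrant $\cd$-category with set of objects $I$. A trivial fibration of $\cd^I\Cat$ is a trivial fibration of $\cd\Cat$, and lifting through it preserves the property of being the identity on objects. Hence $\ca$ is cofibrant in $\cd^I\Cat$. By C2), its derived unit is a weak equivalence. Since $N$ preserves weak equivalences, the unit $\ca\to NL_{cat}(\ca)$ is itself a weak equivalence. Since $N$ also reflects them, $L_{cat}$ preserves weak equivalences between cofibrant objects.

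The generating cofibrations of $\cd\Cat$ have cofibrant domains, because $U$ preserves cofibrations and takes the initial object to ${\bf 1}\amalg{\bf 1}$. By proposition~\ref{crit}~c), there are generating trivial cofibrations between cofibrant objects. We have seen that $L_{cat}$ sends these to trivial cofibrations, so $(L_{cat},N)$ is a Quillen pair. It is a Quillen equivalence by proposition~\ref{crit}~b).
\end{proof}

\section{Global picture}\label{global}
Write $HR\Cat^+$ for $HR\Cat$ with the model structure obtained from the positive stable one. Both structures on $HR\Cat$ have the same weak equivalences. In the next statement the left adjoints are drawn on the left.

\begin{theorem}\label{main}
For every commutative ring $R$, the adjunctions
$$
\xymatrix{
\dgcat \ar@<1ex>[d]^{\Phi} && \dgcat \ar@<1ex>[d]^{\Phi^+}\\
HR\Cat \ar@<1ex>[u]^{L_{cat}} && HR\Cat^+ \ar@<1ex>[u]^{L^+_{cat}}
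}
$$
are Quillen equivalences. The same holds with a fixed set of objects, and in particular for dg $R$-algebras and $HR$-algebras.
\end{theorem}
\begin{proof}
We check the two conditions of proposition~\ref{key}.
\begin{itemize}
\item[C1)] Let $\ca$ be a dg category. The modules $\Phi\ca(x,y)$ are stably fibrant, so
$$[\Phi\ca](x,y)=\pi_0\Phi(\ca(x,y))_0=H_0\ca(x,y).$$
On the vertices of level zero, composition in $\Phi\ca$ is composition of cycles in $\ca$. Thus $[\Phi\ca]=H_0(\ca)=[\ca]$, naturally in $\ca$. Together with theorem~\ref{modules}, this gives C1) for $\Phi$. It follows for $\Phi^+$, since $\Phi^+\ca\to\Phi\ca$ is a natural weak equivalence which is the identity on objects.
\item[C2)] For $\Phi$ both units are cofibrant, and we apply theorem~\ref{modules} and proposition~\ref{crit}~d). On categories with set of objects $I$, the functor $\Phi^+$ is right Quillen by theorem~\ref{modules}. Its derived functor is isomorphic to that of $\Phi$, and so is an equivalence. \qedhere
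\end{itemize}
\end{proof}

Theorem~\ref{M1} is now proved.

\begin{remark}\label{agree}
The derived equivalence is that of \cite{Tabuada}. Indeed, $\Phi^+$ and Shipley's four step zig-zag both induce symmetric monoidal equivalences between the $\infty$-categories of complexes and of $HR$-modules, and both are the identity on the endomorphism ring $R$ of the unit. Such an equivalence is unique \cite[7.1.2.7]{HA}, and it determines the functor on the homotopy categories of enriched categories \cite{Haugseng}. So $THH(\ca)$ and $TC(\ca)$ may be computed from the explicit spectral category $\Phi\ca$.

Note also that the spectral category underlying $\Phi\ca$ depends only on the dg $\Z$-category underlying $\ca$, since $A$ and $T$ are defined over $\Z$.
\end{remark}

\section{Optimality}\label{optimal}
In this chapter we prove theorem~\ref{M2}. Parts b) and c) rest on the following elementary fact, which says that there is no cocommutative interval.

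\begin{lemma}\label{interval}
Let $V$ be a cocommutative dg coalgebra over a field, with counit $\epsilon$, and let $V^0$, $V^1$ be dg subcoalgebras with $V^0\cap V^1=0$. If $v_i\in V^i$ are cycles of degree zero with $\epsilon(v_i)=1$, then $v_1-v_0$ is not a boundary.
\end{lemma}
\begin{proof}
Suppose that $v_1-v_0=dh$. The elements $v_0,v_1,h$ lie in a finite dimensional graded subcoalgebra $W$, and $W+dW$ is a dg subcoalgebra. Intersecting with it, we may assume that $V$ is finite dimensional.

The dual $B$ of $V$ is a graded commutative dg algebra. The annihilators $J^i$ of the $V^i$ are graded ideals with $J^0+J^1=B$. Since $B_0$ is a finite product of local rings, there is an idempotent $f\in J^0$ of degree zero with $1-f\in J^1$. Then $f(v_0)=0$ and $f(v_1)=1$.

On the other hand $df=d(f^2)=2f\,df$ and $(1-2f)^2=1$, so $df=0$. Hence $f(dh)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{M2}]
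a) Let $F$ be such a left adjoint and $X=F(C)$. The diagonal $C\to C\oplus C$ gives a map $X\to X\vee X$ whose composites with both projections are the identity. Coproducts of $HR$-modules are levelwise wedges, so each simplex of $X\vee X$ is sent to the base point by one of the projections. Hence $X=\ast$.

By a), the left adjoint in b) or c) would be a functor $F:HR\Mod\to Ch$, with a symmetric comonoidal structure. Let $k$ be a residue field of $R$. For a simplicial set $K$, the diagonal of $K$ makes
$$P(K)=F(HR\wedge K_+)\otimes k$$
a cocommutative dg $k$-coalgebra, naturally in $K$. We claim that:
\begin{itemize}
\item[P1)] $P(\Delta[1])\to P(\Delta[0])$ and $\epsilon:P(\Delta[0])\to k$ are quasi-isomorphisms;
\item[P2)] $P(\Delta[0])\oplus P(\Delta[0])=P(\partial\Delta[1])\to P(\Delta[1])$ is injective.
\end{itemize}
Granting this, choose a cycle of $P(\Delta[0])$ with counit $1$. Its two images in $P(\Delta[1])$ are homologous by P1), and lie in subcoalgebras with zero intersection by P2). This contradicts lemma~\ref{interval}.

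b) Here $HR$ is cofibrant, so $P$ is a left Quillen functor. The claim follows from this and from condition (ii) of definition~\ref{wm}.

c) Here $P(\Delta[0])=k$. Let ${\bf 1}^c$ be a positive cofibrant resolution of $HR$ and put $Q=F({\bf 1}^c)\otimes k$. The functor
$$K\longmapsto Q\otimes_kP(K)\cong F({\bf 1}^c\wedge K_+)\otimes k$$
is left Quillen. By condition (ii), $Q$ is quasi-isomorphic to $k$, so $Q\otimes_k-$ reflects injections and quasi-isomorphisms. The claim follows.
\end{proof}

\section{Topological equivalence theory}\label{topeq}
In this chapter we identify dg algebras and dg categories with their spectral counterparts by theorem~\ref{main}. All constructions are derived, and we work in the $\infty$-categories of modules and algebras of \cite{HA}; see \cite{Haugseng} for the rectification of enriched categories. We write $B$ also for the Eilenberg-Mac Lane spectrum of a ring $B$. Dg rings are $MU$-algebras through the $E_\infty$-map $MU\to\tau_{\leq0}MU=\Z$.

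Like \cite[5.6]{DS}, we consider two algebra structures on one smash product. We tell them apart by counting Hochschild homology. The following facts will be used; for T1)--T3), see \cite[\S IV.4]{NS}.
\begin{itemize}
\item[T1)] (B\"okstedt) $THH_*(\F)=\F[\sigma]$, with $|\sigma|=2$.
\item[T2)] For a commutative ring $B$, the map $THH_2(B)\to HH_2(B/\Z)$ is bijective. The ring $HH_*(\F/\Z)$ is the divided power algebra on $\sigma$.
\item[T3)] The $B$-module $HH(B/\Z)$ has a natural descending filtration whose $i$th stage is $i$-connective and whose graded pieces are the shifted exterior powers $\bigwedge^i\mathbb{L}_{B/\Z}[i]$ of the cotangent complex. This gives a natural exact sequence of $B$-modules
$$\Omega^2_{B/\Z}\longrightarrow HH_2(B/\Z)\longrightarrow H_1(\mathbb{L}_{B/\Z}).$$
\item[T4)] \cite{MS} $THH_*(MU)$ is an exterior algebra over $MU_*$ on classes $\lambda_n$ of degree $2n+1$, $n\geq1$.
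\end{itemize}

\subsection{Torsion for the B\"okstedt class}
Fix a prime $p$. With $i$ running over $1,2,3$, consider the finite local rings
$$
B=\F[x_i,y_i]\Big/\Big(x_i^p,\ y_i^p,\ \sum_i x_iy_i\Big),\qquad
C=\F[x_i,y_i]\Big/\Big(x_i^{p^2},\ y_i^{p^2},\ \sum_i x_i^py_i^p\Big).
$$
The ring $B$ is Koblitz's example from the theory of divided powers \cite[\S 3]{BO}. Let $\varphi:B\to C$ raise each variable to its $p$th power. It is a base change of the Frobenius of the polynomial ring, so $C$ is a free $B$-module and $\varphi$ is injective.

\begin{lemma}\label{torsion}
There is a non-zero element of $C=THH_0(C)$ which is annihilated by $\sigma$.
\end{lemma}
\begin{proof}
Write $B=\Z[x_i,y_i]/I$, put $a_i=x_iy_i$, and define the integral polynomial $c$ by
$$pc=(a_1+a_2+a_3)^p-\sum_ix_i^py_i^p.$$
The right hand side belongs to $I^2$.

We first show that $c\neq0$ in $B$. Grade $B$ by $\Z^3$, placing $x_i$ in the degree of the $i$th basis vector and $y_i$ in the opposite degree. The part of degree zero is
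$$\F[a_1,a_2,a_3]/(a_i^p,\ a_1+a_2+a_3)=\F[a_1,a_2]/(a_1^p,a_2^p).$$
With $w(u,v)=((u+v)^p-u^p-v^p)/p$, we have $c=w(a_1,a_2)+w(a_1+a_2,a_3)$. In $B$ the second term is $w(-a_3,a_3)$, an integer multiple of $a_3^p=0$. The first term contains $a_1^{p-1}a_2$ with coefficient $1$. So $c\neq0$, and $\varphi(c)\neq0$.

Recall that $H_1(\mathbb{L}_{B/\Z})$ is a submodule of $I/I^2$. By naturality along $\F\to B$, the image of $\sigma$ in it is a multiple of the class of $p$. So the image of $\sigma c$ is a multiple of the class of $pc$, which is zero. By T2) and T3), $\sigma c$ comes from $\Omega^2_{B/\Z}$. But $\varphi$ annihilates all the $dx_i$ and $dy_i$, and so is zero on $\Omega^2_{B/\Z}$. Hence $\sigma\varphi(c)=0$.
\end{proof}

\begin{notation}
For a connective $\F$-module spectrum $X$ with finite homotopy groups, put $h(X)=\sum_n(\dim\pi_nX)\,t^n$. This applies to $THH(C)$, since the smash powers of $C$ are connective with finite homotopy groups. Let $\kappa(t)$ be the Poincar\'e series of the kernel of $\sigma^p$ on $THH_*(C)$. By lemma~\ref{torsion}, $\kappa(0)>0$.
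\end{notation}

\begin{lemma}\label{series}
We have
$$h(HH(C/\Z))=h(THH(C))+\frac{t^{2p}(1+t)}{1-t^{2p}}\,\kappa(t).$$
\end{lemma}
\begin{proof}
By T2), the $\F[\sigma]$-module $HH_*(\F/\Z)$ is a sum of copies of $\F[\sigma]/\sigma^p$, generated by the divided powers $\gamma_{pi}(\sigma)$, $i\geq0$. Each generator is killed by $\sigma^p$, and so defines a map of $THH(\F)$-modules from a suspension of the cofiber $THH(\F)/\sigma^p$. By T1), these maps give an equivalence $\bigoplus_i\Sigma^{2pi}THH(\F)/\sigma^p\simeq HH(\F/\Z)$. By base change,
$$HH(C/\Z)\simeq THH(C)\wedge_{THH(\F)}HH(\F/\Z)\simeq\bigoplus_{i\geq0}\Sigma^{2pi}\,THH(C)/\sigma^p.$$
Put $g=h(THH(C))$. The cokernel of $\sigma^p$ has series $g-t^{2p}(g-\kappa)$, and the kernel contributes $t^{2p+1}\kappa$ to the cofiber. Thus
$$h(THH(C)/\sigma^p)=(1-t^{2p})g+t^{2p}(1+t)\kappa,$$
and it remains to divide by $1-t^{2p}$.
\end{proof}

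\begin{lemma}\label{MU}
There is a power series $b(t)$ with $b(0)=1$ such that
$$h(THH(\F/MU))=\frac{b(t)}{1-t^2},\qquad h(THH(C/MU))=b(t)\,h(THH(C)).$$
\end{lemma}
\begin{proof}
Consider the K\"unneth spectral sequence of
$$THH(\F/MU)\simeq THH(\F)\wedge_{THH(MU)}MU.$$
The classes $\lambda_n$ of T4) have odd degree, so they act by zero on $\F[\sigma]$ and on $MU_*$. The $E^2$-term is therefore the tensor product of $\F[\sigma]$ with a divided power algebra on classes of total degree $2n+2$, $n\geq1$. It lies in even total degrees, so the spectral sequence collapses, and $\sigma$ acts injectively on the abutment.

Hence $THH(\F/MU)$ is a free $THH(\F)$-module, with finitely many generators in each degree and one in degree zero. Let $b(t)$ count these generators. The second formula follows from $THH(C/MU)\simeq THH(C)\wedge_{THH(\F)}THH(\F/MU)$.
\end{proof}

\subsection{Main theorem}
Consider the $E_\infty$-algebras over $MU$
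$$\Lambda=\tau_{\leq2p}(\F\wedge_{MU}\F),\qquad D=\tau_{\leq2p}(C\wedge_{MU}\F).$$
The two factors give maps $\eta_1,\eta_2:\F\to\Lambda$ of $E_\infty$-algebras over $MU$, and $D\simeq C\wedge_{\F}\Lambda$, formed along $\eta_1$. Let $D_i$ be the dg $\F$-algebra obtained from the $\Lambda$-algebra $D$ by restriction along $\eta_i$. Its total homology is finite, and $H_0(D_i)=C$.

\begin{theorem}\label{exotic}
For every perfect field $k$ of characteristic $p$, the dg $k$-algebras $D_1\otimes_{\F}k$ and $D_2\otimes_{\F}k$ are equivalent as $MU$-algebras, and are not Morita equivalent over $\Z$.
\end{theorem}
\begin{proof}
\emph{The case $k=\F$.} Both underlying $MU$-algebras are $D$. Hochschild homology is Morita invariant, so it is enough to prove that
\begin{equation}\label{ineq}
\dim HH_{2p}(D_1/\Z)-\dim HH_{2p}(D_2/\Z)=\kappa(0)>0.
\end{equation}
Let $D'_1$ and $D'_2$ be the corresponding dg algebras for the untruncated product $C\wedge_{MU}\F$. The fiber of $D'_i\to D_i$ is $(2p+1)$-connective. The same then holds for tensor powers and for Hochschild homology, so we may replace $D_i$ by $D'_i$ in (\ref{ineq}).

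For a $\Z$-algebra $X$ and an $MU$-algebra $Y$, the K\"unneth and base change formulas give $HH(X\wedge_{MU}Y/\Z)\simeq HH(X/\Z)\wedge_{MU}THH(Y/MU)$. Therefore
\begin{align*}
HH(D'_1/\Z)&\simeq HH(C/\Z)\wedge_{MU}THH(\F/MU),\\
HH(D'_2/\Z)&\simeq THH(C/MU)\wedge_{MU}HH(\F/\Z).
\end{align*}
On each of the four factors, $MU$ acts through $\F$. As $MU$-modules they are thus sums of suspensions of $\F$. So the series of each product is the product of the series of its factors and of $a(t)=h(\F\wedge_{MU}\F)$, and $a(0)=1$. By T2) and lemmas \ref{MU} and \ref{series},
\begin{align*}
h(HH(D'_1/\Z))-h(HH(D'_2/\Z))
&=\frac{a(t)b(t)}{1-t^2}\Big(h(HH(C/\Z))-h(THH(C))\Big)\\
&=\frac{a(t)b(t)}{1-t^2}\cdot\frac{t^{2p}(1+t)}{1-t^{2p}}\,\kappa(t).
\end{align*}
The coefficient of $t^{2p}$ is $\kappa(0)$, which proves (\ref{ineq}).

\emph{The general case.} There is an $E_\infty$-ring $\Sph_k$, the spherical Witt vectors, with $\F\wedge\Sph_k\simeq k$ as $E_\infty$-algebras over $\F$ \cite[5.2.7]{Ell}. Then $D_i\otimes_{\F}k\simeq D_i\wedge\Sph_k$, and both have underlying $MU$-algebra $D\wedge\Sph_k$. As $k$ is perfect, $\F\wedge THH(\Sph_k)\simeq HH(k/\F)\simeq k$. So we have isomorphisms of graded $k$-algebras
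$$HH_*(D_i\otimes_{\F}k/\Z)\cong HH_*(D_i/\Z)\otimes_{\F}k.$$
In view of (\ref{ineq}), it remains to recover the dimension over $k$ from the Morita class over $\Z$.

Let $G=D_i\otimes_{\F}k$, and let $Z=HH^0(G/\Z)$ be the endomorphism ring of the diagonal bimodule. It contains $k$, and its action on $H_0(G)=C\otimes_{\F}k$ followed by the residue map gives a retraction $Z\to k$. The ring $Z$ acts on $HH_*(G/\Z;M)$, naturally in the bimodule $M$, through its action on $M=G\otimes_GM$. For $M=k$, this action factors through $Z\to k$.

The Postnikov and radical filtrations exhibit the bimodule $G$ as a finite extension of shifts of $k$. Hence the kernel of $Z\to k$ acts nilpotently on $HH_{2p}(G/\Z)$, and the dimension of this group over $k$ equals its length over $Z$. A Morita equivalence over $\Z$ identifies the derived categories of bimodules, the diagonal bimodules and the functors $HH_*(G/\Z;-)$. It therefore preserves this length.
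\end{proof}

\subsection{Smooth and proper examples}
The next argument is a spectral form of the Auslander construction, as used by Kuznetsov and Lunts \cite{KL}.

\begin{proposition}\label{smooth}
Over every perfect field $k$ of characteristic $p$, there are two smooth and proper dg categories which are topologically equivalent but not quasi-equivalent over $\Z$.
\end{proposition}
\begin{proof}
Filter $C$ by the powers of its maximal ideal and $\Lambda$ by the covers $\tau_{\geq j}\Lambda$. The product of these finite filtrations over $\F$, along $\eta_1$, is a filtered $E_\infty$-algebra $F^\bullet$ over $\Lambda$. We have $F^j=D$ for $j\leq0$, and $F^j=0$ for $j\geq n$ with $n$ large. Each graded piece $\mathrm{gr}^j$ has finite total homotopy, and $\mathrm{gr}^0=\F$.

In the $\Lambda$-linear stable $\infty$-category of filtered $F^\bullet$-modules, let $P_j=F^{\bullet+j}$. The mapping spectra are $\mathrm{Hom}(P_l,P_j)=F^{j-l}$. Put
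$$G_j=\mathrm{cofib}(P_{j+1}\to P_j)\quad(0\leq j<n),\qquad X=\mathrm{cofib}(P_n\to P_0).$$
Then $\mathrm{Hom}(G_l,G_j)$ is the fiber of a map $\mathrm{gr}^{j-l}\to\mathrm{gr}^{j-l-1}$. It has finite total homotopy, vanishes for $l>j$, and is $\F$ for $l=j$. The object $X$ is an iterated extension of the $G_j$. Moreover $\mathrm{Hom}(P_0,X)=F^0/F^n=D$ and $\mathrm{Hom}(P_n,X)=F^{-n}/F^0=0$. So the action of $F^0$ gives an equivalence of $\Lambda$-algebras $D\to\mathrm{End}(X)$.

Take the full subcategory on $X,G_0,\dots,G_{n-1}$, restrict along $\eta_i$ and smash with $\Sph_k$. We obtain dg $k$-categories $\cg_1$ and $\cg_2$ with the same underlying spectral category. Each is proper and is generated by an exceptional collection, so it is also smooth \cite[3.24]{LS}.

In $H_0(\cg_i)$, the object $X$ is the only one whose endomorphism ring is not a field. A quasi-equivalence over $\Z$ would thus restrict to one between $D_1\otimes_{\F}k$ and $D_2\otimes_{\F}k$, contrary to theorem~\ref{exotic}.
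\end{proof}

We do not know whether $\cg_1$ and $\cg_2$ are Morita equivalent.

\subsection{Proof of corollary~\ref{M4}}\label{classif}
a) If $R$ is a $\Q$-algebra, topologically equivalent dg $R$-categories are quasi-equivalent over $\Q$ by \cite[\S 12]{Tabuada}, and so over $\Z$. Otherwise some prime $p$ is not invertible in $R$, and $R$ maps to a perfect field of characteristic $p$. We then restrict the algebras of theorem~\ref{exotic} to $R$.

b) By a) and \cite[\S 12]{Tabuada}, only the $\Q$-algebras $R\neq\Q$ remain. By remark~\ref{agree}, it is enough to find a ring with two non-isomorphic $R$-algebra structures.

If $R$ has a non-zero maximal ideal $\mathfrak m$, take $R\otimes_{\Q}R/\mathfrak m$. The two structure maps have kernels $0$ and $\mathfrak m$.

If $R$ is a field, choose $\lambda\in R\setminus\Q$ and embeddings $\alpha,\beta$ of $R$ in its algebraic closure $K$ with $\alpha(\lambda)\neq\beta(\lambda)$. Replacing $\lambda$ by $2\lambda$ if necessary, we also have $\alpha(\lambda)\beta(\lambda)\neq1$. Put $q=\alpha(\lambda)$ and
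$$S=K\langle x,y\rangle/(x^2,\ y^2,\ xy-q\,yx).$$
Suppose that $\theta$ is a ring automorphism of $S$ with $\theta\alpha=\beta$. Let $J$ be the radical of $S$, so that $J^3=0$. We have $(ux+vy)^2=uv(1+q)\,yx$ for $u,v\in K$, and $q\neq0,-1$. So, modulo $J^2$, the elements $\theta(x)$ and $\theta(y)$ are non-zero multiples of $x$ and $y$, in some order. The relation $\theta(x)\theta(y)=\beta(\lambda)\theta(y)\theta(x)$ then forces $\beta(\lambda)=q^{\pm1}$, a contradiction. \qed

\begin{thebibliography}{00}

\bibitem{Barwick} C.~Barwick, {\em On left and right model categories and left and right Bousfield localizations}, Homology Homotopy Appl. {\bf 12} (2010), 245--320.

\bibitem{B1} H.~\"O.~Bay{\i}nd{\i}r, {\em Topological equivalences of E-infinity differential graded algebras}, Algebr. Geom. Topol. {\bf 18} (2018), 1115--1146.

\bibitem{B2} H.~\"O.~Bay{\i}nd{\i}r, {\em Extension DGAs and topological Hochschild homology}, Algebr. Geom. Topol. {\bf 23} (2023), 895--932.

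\bibitem{BL} H.~\"O.~Bay{\i}nd{\i}r, M.~Land, {\em Towards the classification of DGAs with polynomial homology}, arXiv:2509.14015.

\bibitem{BO} P.~Berthelot, A.~Ogus, {\em Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem{BM} A.~Blumberg, M.~Mandell, {\em Localization theorems in topological Hochschild homology and topological cyclic homology}, Geom. Topol. {\bf 16} (2012), 1053--1120.

\bibitem{Cartan} H.~Cartan, {\em Th\'eories cohomologiques}, Invent. Math. {\bf 35} (1976), 261--271.

\bibitem{Dugger} D.~Dugger, {\em Replacing model categories with simplicial ones}, Trans. Amer. Math. Soc. {\bf 353} (2001), 5003--5027.

\bibitem{DS} D.~Dugger, B.~Shipley, {\em Topological equivalences for differential graded algebras}, Adv. Math. {\bf 212} (2007), 37--61.

\bibitem{Haugseng} R.~Haugseng, {\em Rectification of enriched $\infty$-categories}, Algebr. Geom. Topol. {\bf 15} (2015), 1931--1982.

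\bibitem{Hovey} M.~Hovey, {\em Model categories}, Mathematical Surveys and Monographs {\bf 63}, American Mathematical Society, 1999.

\bibitem{HSS} M.~Hovey, B.~Shipley, J.~Smith, {\em Symmetric spectra}, J. Amer. Math. Soc. {\bf 13} (2000), 149--208.

\bibitem{KL} A.~Kuznetsov, V.~Lunts, {\em Categorical resolutions of irrational singularities}, Int. Math. Res. Not. (2015), no.~13, 4536--4625.

\bibitem{LS} V.~Lunts, O.~Schn\"urer, {\em Smoothness of equivariant derived categories}, Proc. London Math. Soc. {\bf 108} (2014), 1226--1276.

\bibitem{HA} J.~Lurie, {\em Higher algebra}, 2017.

\bibitem{Ell} J.~Lurie, {\em Elliptic cohomology II: Orientations}, 2018.

\bibitem{MMSS} M.~Mandell, J.~P.~May, S.~Schwede, B.~Shipley, {\em Model categories of diagram spectra}, Proc. London Math. Soc. {\bf 82} (2001), 441--512.

\bibitem{MS} J.~McClure, R.~Staffeldt, {\em On the topological Hochschild homology of $bu$, I}, Amer. J. Math. {\bf 115} (1993), 1--45.

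\bibitem{Muro} F.~Muro, {\em Dwyer-Kan homotopy theory of enriched categories}, J. Topol. {\bf 8} (2015), 377--413.

\bibitem{NS} T.~Nikolaus, P.~Scholze, {\em On topological cyclic homology}, Acta Math. {\bf 221} (2018), 203--409.

\bibitem{PS} D.~Pavlov, J.~Scholbach, {\em Symmetric operads in abstract symmetric spectra}, arXiv:1410.5699.

\bibitem{RSag} B.~Richter, S.~Sagave, {\em A strictly commutative model for the cochain algebra of a space}, arXiv:1801.01060.

\bibitem{RS} B.~Richter, B.~Shipley, {\em An algebraic model for commutative $H\Z$-algebras}, Algebr. Geom. Topol. {\bf 17} (2017), 2013--2038.

\bibitem{SS} S.~Schwede, B.~Shipley, {\em Equivalences of monoidal model categories}, Algebr. Geom. Topol. {\bf 3} (2003), 287--334.

\bibitem{Conv} B.~Shipley, {\em A convenient model category for commutative ring spectra}, Contemp. Math. {\bf 346} (2004), 473--483.

\bibitem{Shipley} B.~Shipley, {\em $H\Z$-algebra spectra are differential graded algebras}, Amer. J. Math. {\bf 129} (2007), 351--379.

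\bibitem{Tabuada} G.~Tabuada, {\em Topological Hochschild and cyclic homology for differential graded categories}, arXiv:0804.2791.

\bibitem{Williamson} J.~Williamson, {\em Flatness and Shipley's algebraicization theorem}, arXiv:2001.06694.

\end{thebibliography}
\end{document}
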